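\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\rk}{\operatorname{rank}}

\title{Bounded chambers in the twisted cohomology\\ of real arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

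\begin{document}
\maketitle

\begin{abstract}
We determine when the bounded chambers of a real hyperplane arrangement
give a basis for the cohomology of its complexified complement with
coefficients in a local system. The answer was known for rank one local
systems on line arrangements, where it is the nonresonance condition of
Cohen, Dimca and Orlik. We show that this condition is not necessary in
any dimension greater than two, and we give the exact condition for
every dimension, rank and commutative coefficient ring. We also prove
that if the bounded chambers generate the top cohomology, then they form
a basis and all other cohomology groups vanish.
\end{abstract}

\section{Introduction}

Hypergeometric integrals are periods of local systems on complements of
hyperplane arrangements. For an arrangement $\A$ in $\R^\ell$, the
natural domains of integration are the bounded chambers. If the local
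system is generic, its cohomology is concentrated in degree $\ell$ and
the bounded chambers form a basis \cite{ao-ki,koh}. A basic problem is
to say exactly which local systems are generic in this sense.

Many sufficient conditions for the vanishing are known; see \cite{xie}
for recent ones. Cohen, Dimca and Orlik \cite{cdo}, extending work of
Libgober \cite{lib}, proved that it suffices to exclude the monodromy
eigenvalue $1$ around the dense edges in the hyperplane at infinity.
There are versions for Aomoto complexes \cite{bai-yos} and for integral
local systems \cite{lmw,sug}. In the other direction, Yoshinaga
\cite{yos} proved that for rank one local systems on indecomposable
line arrangements, the condition of \cite{cdo} is necessary and
sufficient for the bounded chambers to form a basis. The case
$\ell\geq3$ was left open.

In this paper we solve the problem in all dimensions. The statement for
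$\ell=2$ does not extend: for every $\ell\geq3$ there are arrangements
with dense edges at infinity whose monodromy is irrelevant. The edges
that matter are those at which the localization and the restriction are
\emph{both} indecomposable. Following Feichtner and Sturmfels
\cite{fe-st}, we call them \emph{flacets}. We prove that, for an
arrangement with at least one bounded chamber, the following are
equivalent (Theorem \ref{thm:main}):
\begin{itemize}
\item no flacet at infinity has monodromy eigenvalue $1$;
\item the cohomology is concentrated in degree $\ell$ and the bounded
chambers form a basis;
\item the bounded chambers generate the cohomology in degree $\ell$.
\end{itemize}
The proof compares the unbounded cells of the complement with the cells
of the restrictions of $\A$ at infinity.

In \S\ref{sec:pre} we fix notation and recall a cellular complex
computing the cohomology. In \S\ref{sec:filt} we filter this complex
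and identify the graded pieces, and in \S\ref{sec:split} we decompose a
dense edge into flacets. The main theorem is proved in
\S\ref{sec:basis}. In \S\ref{sec:index} we obtain a formula for the
index of the lattice of bounded chambers in integral cohomology. The
counterexamples, and an application to arrangements of Selberg type,
are in \S\ref{sec:ex}.

\section{Preliminaries}
\label{sec:pre}

\subsection{Edges at infinity}

Let $\A=\{H_1,\dots,H_n\}$ be an arrangement of affine hyperplanes in
$\R^\ell$. Let $\alpha_i$ be a real equation of $H_i$ and $\lambda_i$
its linear part. We always assume that $\A$ is essential, that is, the
$\lambda_i$ span the dual space. The complexified complement is denoted
by $\M(\A)$, and the number of bounded chambers by $b(\A)$. The empty
arrangement in $\R^0$ has one bounded chamber.

A finite family of non-zero vectors is \emph{indecomposable} if it
cannot be split into two non-empty parts whose spans meet only in $0$.
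Every such family is the disjoint union of its maximal indecomposable
subfamilies, called \emph{components}, and their spans form a direct
sum. The following is due to Zaslavsky \cite{zas} and Crapo \cite{cra}.

\begin{theorem}
\label{thm:zas}
We have $b(\A)=(-1)^\ell\chi(\M(\A))$. This number is positive if and
only if the family of affine functions $\{1,\alpha_1,\dots,\alpha_n\}$
is indecomposable.
\end{theorem}

An \emph{edge at infinity} is a non-zero subspace $X\subset\R^\ell$
which is an intersection of some of the $\Ker\lambda_i$. We allow
$X=\R^\ell$. The projectivizations of these subspaces are the edges of
the projective closure of $\A$ contained in the hyperplane at infinity
$H_\infty$. Set
$$
I(X)=\{i\mid \lambda_i|_X=0\},\qquad J(X)=\{1,\dots,n\}\setminus I(X).
$$
The set $J(X)$ is non-empty and determines $X$. Two essential
arrangements are attached to $X$.
\begin{itemize}
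\item $\A_X$ is the affine arrangement in $\R^\ell/X$ with equations
$\alpha_i$, $i\in I(X)$. We write $b(X)=b(\A_X)$.
\item $\A^X$ is the central arrangement in $X$ with equations
$\lambda_j|_X$, $j\in J(X)$.
\end{itemize}
We have $\M(\A^X)\simeq\C^*\times Y_X$, where $Y_X$ is the complement of
an essential real affine arrangement of dimension $\dim X-1$. Let
$\beta(X)$ be its number of bounded chambers. By Theorem \ref{thm:zas},
$\beta(X)>0$ if and only if $\{\lambda_j|_X\}_{j\in J(X)}$ is
indecomposable.

\begin{definition}
An edge at infinity $X$ is \emph{dense} if $b(X)>0$. It is a
\emph{flacet} if $b(X)\beta(X)>0$.
\end{definition}

Again by Theorem \ref{thm:zas}, this agrees with the usual definition
of a dense edge.

\subsection{Local systems and bounded chambers}

Let $R$ be a commutative ring. A \emph{local system} $\cL$ on $\M(\A)$
is a locally constant sheaf of free $R$-modules of finite rank.

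Let $X$ be an edge at infinity. Choose $w\in\M(\A^X)$, a point
$z\in\C^\ell$ with $\alpha_i(z)\neq0$ for $i\in I(X)$, and a number
$\rho$ greater than $|\alpha_j(z)/\lambda_j(w)|$ for all $j\in J(X)$.
Then
\begin{equation}
\label{eq:loop}
\gamma_X:\ \theta\longmapsto z+\rho e^{\sqrt{-1}\,\theta}w
\end{equation}
is a loop in $\M(\A)$. The space of choices is connected, so the free
homotopy class of $\gamma_X$ depends only on $X$. We denote by $T_X$
the monodromy of $\cL$ along $\gamma_X$. It is defined up to conjugacy.
If $\cL$ has rank one, with monodromy $q_i$ around $H_i$, then
$$
T_X=\prod_{j\in J(X)}q_j.
$$
This is the inverse of the product of the monodromies around the
projective hyperplanes containing the edge, including $H_\infty$.

A chamber $C$ is a closed submanifold of $\M(\A)$, oriented by
$\R^\ell$. Hence a section of $\cL$ over $C$ defines a Borel--Moore
homology class, and we obtain a map
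$$
\Phi:\bigoplus_{C\text{ bounded}}\Gamma(C,\cL)\longrightarrow
H^{BM}_\ell(\M(\A),\cL)\simeq H^\ell(\M(\A),\cL).
$$

\begin{definition}
We say that \emph{the bounded chambers form a basis} for $\cL$ if
$\Phi$ is an isomorphism and $H^k(\M(\A),\cL)=0$ for $k\neq\ell$.
\end{definition}

In this notation the condition of \cite{cdo} reads
\begin{equation}
\tag{CDO}
T_X-1\text{ is invertible for every dense edge at infinity }X.
\end{equation}

\subsection{The cellular complex}
\label{sec:cell}

We use the stratification of Bj\"orner and Ziegler \cite{bj-zi}, which
is dual to the Salvetti complex \cite{sal}. The signs of
$\lambda_1,\dots,\lambda_n$ divide $\R^\ell$ into relatively open
cones, which we call \emph{faces}. For a face $\sigma$, put
$I(\sigma)=\{i\mid\lambda_i|_\sigma=0\}$. A \emph{cell} of $\A$ is a
pair $(\sigma,C)$, where $C$ is a chamber of
$\{H_i\mid i\in I(\sigma)\}$. The convex sets
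$$
Z(\sigma,C)=C+\sqrt{-1}\,\sigma
$$
form a partition of $\M(\A)$ into open cells of dimension
$\ell+\dim\sigma$. We orient the faces arbitrarily and orient
$Z(\sigma,C)$ as $\sigma\times C$.

A cell $Z'=Z(\tau,C')$ with $\dim\tau=\dim\sigma-1$ meets the closure
of $Z=Z(\sigma,C)$ exactly when $\tau\subset\overline{\sigma}$ and
$C'\subset C$. In that case $Z\cup Z'$ is convex, and it is a manifold
with boundary $Z'$. So continuation of sections gives an isomorphism
$\Gamma(Z,\cL)\to\Gamma(Z',\cL)$. Define
$$
K_k(\A,\cL)=\bigoplus_{\dim\sigma=k}\ \bigoplus_C\Gamma(Z(\sigma,C),\cL),
$$
with differential the sum of these isomorphisms multiplied by the
incidence numbers $[\sigma:\tau]=\pm1$. This is the cellular complex
for Borel--Moore homology. By Poincar\'e duality,
\begin{equation}
\label{eq:hom}
H_k(K_\bullet(\A,\cL))\simeq H^{\ell-k}(\M(\A),\cL).
\end{equation}
In particular the cohomology vanishes in degrees greater than $\ell$.
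The complex consists of free modules of finite rank and commutes with
change of the coefficient ring.

The cells $(\{0\},C)$ with $C$ bounded span a subcomplex concentrated
in degree $0$. Let $\Kb=\Kb(\A,\cL)$ be the quotient by this
subcomplex. Then
\begin{equation}
\label{eq:les}
\begin{gathered}
H_0(\Kb)=\Coker\Phi,\qquad
H_k(\Kb)\simeq H^{\ell-k}(\M(\A),\cL)\quad(k\geq2),\\
0\longrightarrow H^{\ell-1}(\M(\A),\cL)\longrightarrow H_1(\Kb)
\longrightarrow\Ker\Phi\longrightarrow0.
\end{gathered}
\end{equation}
Thus the bounded chambers form a basis if and only if $\Kb$ is acyclic.

\section{The recession filtration}
\label{sec:main}

\subsection{Unbounded cells and restrictions}
\label{sec:filt}

Let $(\sigma,C)$ be a cell, and let $\varepsilon_i$ be the sign of
$\alpha_i$ on $C$ for $i\in I(\sigma)$. The recession cone of $C$ is
$$
\Rec(C)=\{v\in\R^\ell\mid\varepsilon_i\lambda_i(v)\geq0
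\text{ for all }i\in I(\sigma)\}.
$$

\begin{definition}
The \emph{direction} $X(C)$ of the cell $(\sigma,C)$ is the linear span
of $\Rec(C)$.
\end{definition}

The direction is cut out by those $\lambda_i$, $i\in I(\sigma)$, which
vanish on $\Rec(C)$. So it is either $0$ or an edge at infinity. It
contains $\sigma$, and it is $0$ exactly when $\sigma=\{0\}$ and $C$ is
bounded. For chambers of $\A$, this edge and the fact that it is dense
appear in \cite{yos}. We need a more precise statement, for all cells.

\begin{lemma}
\label{lem:bij}
Let $X$ be an edge at infinity. The cells $(\sigma,C)$ of $\A$ with
direction $X$ are in bijection with the pairs consisting of a bounded
chamber $D$ of $\A_X$ and a cell $(\sigma,C_\infty)$ of $\A^X$. The
bijection is determined by the following rule.
\begin{itemize}
\item[(i)] For $i\in I(X)$, the function $\alpha_i$ has the same sign
on $C$ and on $D$.
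\item[(ii)] For $j\in I(\sigma)\cap J(X)$, the sign of $\alpha_j$ on
$C$ is the sign of $\lambda_j$ on $C_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The faces of $\A^X$ are the faces $\sigma$ of $\A$ contained in $X$.
For these we have $I(X)\subset I(\sigma)$.

Suppose that $(\sigma,C)$ has direction $X$, and take $w$ in the
relative interior of $\Rec(C)$. Then $\varepsilon_j\lambda_j(w)>0$ for
$j\in I(\sigma)\cap J(X)$, so (ii) defines a non-empty set $C_\infty$.
Rule (i) defines the chamber $D$ containing the image of $C$. If $D$
were unbounded, there would be $v\notin X$ with
$\varepsilon_i\lambda_i(v)\geq0$ for all $i\in I(X)$. Then
$v+sw\in\Rec(C)\subset X$ for large $s$, a contradiction.

Conversely, let $D$ and $(\sigma,C_\infty)$ be given. Take
$x\in\R^\ell$ lying over $D$ and $w\in C_\infty$. For large $s$ the
point $x+sw$ has the signs prescribed by (i) and (ii). So these signs
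define a cell $(\sigma,C)$. Since $D$ is bounded, $\Rec(C)\subset X$.
Since $\Rec(C)$ contains the open subset $C_\infty$ of $X$, the
direction is $X$. The two constructions are inverse to each other.
\end{proof}

The bijection is realized by a continuous map. Fix $x_D\in\R^\ell$
lying over $D$ and a number $\rho_0>\max_i|\alpha_i(x_D)|$. For
$w\in\M(\A^X)$, put
\begin{equation}
\label{eq:iota}
\iota_D(w)=x_D+\rho(w)\,w,\qquad
\rho(w)=\frac{\rho_0}{\min_{j\in J(X)}|\lambda_j(w)|}.
\end{equation}
Suppose that $w\in Z(\sigma,C_\infty)$. The imaginary part of
$\iota_D(w)$ lies in $\sigma$. For $i\in I(X)$ we have
$\alpha_i(\iota_D(w))=\alpha_i(x_D)$. For $j\in I(\sigma)\cap J(X)$ the
number $\rho(w)\lambda_j(w)$ is real and has absolute value at least
$\rho_0$, so it determines the sign of $\alpha_j(\iota_D(w))$. Therefore
\begin{equation}
\label{eq:cells}
\iota_D(Z(\sigma,C_\infty))\subset Z(\sigma,C).
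\end{equation}
In particular $\iota_D$ maps $\M(\A^X)$ to $\M(\A)$.

\begin{proposition}
\label{prop:gr}
The cells with $\dim X(C)\leq r$ span a subcomplex $F_r\Kb$, with
$F_0\Kb=0$ and $F_\ell\Kb=\Kb$. There is an isomorphism of complexes
$$
F_r\Kb/F_{r-1}\Kb\ \simeq\
\bigoplus_{\dim X=r}\ \bigoplus_{D}K_\bullet(\A^X,\iota_D^*\cL),
$$
where $X$ runs over the dense edges at infinity and $D$ over the
bounded chambers of $\A_X$.
\end{proposition}

\begin{proof}
If $(\tau,C')$ occurs in the boundary of $(\sigma,C)$, then
$C'\subset C$, and hence $X(C')\subset X(C)$. So $F_r\Kb$ is a
subcomplex. In the graded quotient only the terms with $X(C')=X(C)$
survive.

Let $(\sigma,C)$ and $(\tau,C')$ have the same direction $X$, with
$\tau$ a facet of $\sigma$. Comparing signs in Lemma \ref{lem:bij}, we
see that $C'\subset C$ if and only if $D'=D$ and
$C'_\infty\subset C_\infty$. Thus the graded quotient splits according
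to $(X,D)$, and each summand has the same cells, incidences and
incidence numbers as the complex of $\A^X$. By (\ref{eq:cells}),
pull-back by $\iota_D$ identifies the modules of sections over
corresponding cells. It commutes with continuation of sections, because
$\iota_D$ maps $Z(\sigma,C_\infty)\cup Z(\tau,C'_\infty)$ into
$Z(\sigma,C)\cup Z(\tau,C')$.
\end{proof}

\subsection{Splitting a dense edge}
\label{sec:split}

From now on we assume that $\A$ has a bounded chamber.

Let $X$ be an edge at infinity, and let
$J(X)=J_1\sqcup\dots\sqcup J_m$ be the decomposition of
$\{\lambda_j|_X\}_{j\in J(X)}$ into components. Put
$$
X_p=\{v\in X\mid\lambda_j(v)=0\text{ for all }j\notin J_p\}.
$$
Then $X=X_1\oplus\dots\oplus X_m$. Each $X_p$ is an edge at infinity
with $J(X_p)=J_p$ and $\beta(X_p)>0$, and
\begin{equation}
\label{eq:prod}
\M(\A^X)=\prod_{p=1}^m\M(\A^{X_p})\simeq
\prod_{p=1}^m(\C^*\times Y_{X_p}).
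\end{equation}

\begin{lemma}
\label{lem:split}
Suppose that $X$ is dense, and let $D$ be a bounded chamber of $\A_X$.
\begin{itemize}
\item[(i)] Each $X_p$ is a flacet.
\item[(ii)] The monodromy of $\iota_D^*\cL$ around the $p$-th factor
$\C^*$ in $(\ref{eq:prod})$ is conjugate to $T_{X_p}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider the three families of affine functions
$$
E_X=\{1\}\cup\{\alpha_i\}_{i\in I(X)}\ \subset\
E_p=\{1\}\cup\{\alpha_i\}_{i\notin J_p}\ \subset\
E=\{1,\alpha_1,\dots,\alpha_n\}.
$$
By Theorem \ref{thm:zas}, $E_X$ and $E$ are indecomposable, and we have
to show that $E_p$ is indecomposable. Let $\pi$ send an affine function
to the restriction of its linear part to $X$. Its kernel is the span
$\langle E_X\rangle$.

Suppose that $E_p=G\sqcup G'$ with
$\langle G\rangle\cap\langle G'\rangle=0$. We may assume that
$E_X\subset G$. Then $\langle G\rangle$ contains $\Ker\pi$. Hence $\pi$
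is injective on $\langle G'\rangle$, and
$\pi\langle G\rangle\cap\pi\langle G'\rangle=0$. It follows that the
index set of $G'$ is a union of components $J_q$ with $q\neq p$. So
$\pi\langle E\setminus G'\rangle\cap\pi\langle G'\rangle=0$. By the
injectivity of $\pi$ on $\langle G'\rangle$, we get
$\langle E\setminus G'\rangle\cap\langle G'\rangle=0$. Since $E$ is
indecomposable, $G'$ is empty.

(ii) Write a point of $\M(\A^X)$ as $w=w'+w_p$, where $w_p$ is its
component in $X_p\otimes\C$. The function $\rho$ in (\ref{eq:iota}) is
constant on the circle $w'+e^{\sqrt{-1}\,\theta}w_p$. So $\iota_D$ maps
this circle to
$$
\theta\longmapsto z+\rho(w)e^{\sqrt{-1}\,\theta}w_p,
\qquad z=x_D+\rho(w)w'.
$$
For $i\notin J_p$ we have $\alpha_i(z)=\alpha_i(\iota_D(w))\neq0$. For
$j\in J_p$ we have
$|\alpha_j(z)|=|\alpha_j(x_D)|<\rho(w)|\lambda_j(w_p)|$. Hence the
image is a loop $\gamma_{X_p}$ as in (\ref{eq:loop}).
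\end{proof}

Write (\ref{eq:prod}) as $\M(\A^X)\simeq\C^*\times N_X$ by separating
the first factor $\C^*$. The Leray spectral sequence of the projection
to $N_X$ has only two rows:
\begin{equation}
\label{eq:leray}
H^a(N_X,\mathcal{H}^c)\Longrightarrow
H^{a+c}(\M(\A^X),\iota_D^*\cL),\qquad c=0,1.
\end{equation}
Here $\mathcal{H}^0$ and $\mathcal{H}^1$ are locally constant, with
stalks $\Ker(T_{X_1}-1)$ and $\Coker(T_{X_1}-1)$. If $X$ is a flacet,
then $X_1=X$ and $N_X=Y_X$. If $X$ is dense but is not a flacet, then
$N_X$ has a factor $\C^*$, so $\chi(N_X)=0$.

\subsection{Bases of bounded chambers}
\label{sec:basis}

\begin{theorem}
\label{thm:main}
Let $\A$ be an arrangement in $\R^\ell$ with at least one bounded
chamber, and let $\cL$ be a local system on $\M(\A)$ over a commutative
ring $R$. The following are equivalent.
\begin{itemize}
\item[(a)] $T_X-1$ is invertible for every flacet at infinity $X$.
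\item[(b)] The bounded chambers form a basis for $\cL$.
\item[(c)] The map $\Phi$ is surjective.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (b)$\Rightarrow$(c) is trivial. We prove
(a)$\Rightarrow$(b) in step (1), and (c)$\Rightarrow$(a) in steps
(2)--(4).

\medskip

(1) Assume (a), and let $X$ be dense. By Lemma \ref{lem:split}, $X_1$
is a flacet, so both rows of (\ref{eq:leray}) vanish. By
(\ref{eq:hom}), the complex $K_\bullet(\A^X,\iota_D^*\cL)$ is acyclic
for every $D$. By Proposition \ref{prop:gr}, $\Kb$ is acyclic, which is
(b).

\medskip

(2) Let $R=\F$ be a field. We claim that every local system satisfies
\begin{equation}
\label{eq:top}
\dim H^\ell(\M(\A),\cL)\geq b(\A)\cdot\rk\cL.
\end{equation}
Put $\Lambda=\F[t_1^{\pm1},\dots,t_n^{\pm1}]$. Let $\cL_\Lambda$ be the
tensor product of $\cL$ with the rank one $\Lambda$-local system having
monodromy $t_i$ around $H_i$. Its monodromy along $\gamma_X$ is
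$t_XT_X$, where $t_X=\prod_{j\in J(X)}t_j$. Since $t_X$ is
transcendental over $\F$, condition (a) holds over the field of
fractions of $\Lambda$. By (1), the cokernel of
$K_1(\A,\cL_\Lambda)\to K_0(\A,\cL_\Lambda)$ has dimension
$b(\A)\rk\cL$ over that field. The rank of this matrix cannot increase
when we set all $t_i=1$. This proves (\ref{eq:top}).

\medskip

(3) Still over $\F$, let $X$ be a flacet of dimension $r$. We claim
that
\begin{equation}
\label{eq:coker}
\dim\Coker\Phi\geq b(X)\,\beta(X)\cdot\dim\Ker(T_X-1).
\end{equation}
The ring $\Lambda'=\Lambda/(t_X-1)$ is a Laurent polynomial ring in
$n-1$ variables. Let $\F'$ be its field of fractions, and put
$\cL'=\cL_\Lambda\otimes_\Lambda\F'$.

Let $X'\neq X$ be another dense edge. The set $J(X')$ is non-empty and
different from $J(X)$. So $t_{X'}$ is a non-constant monomial of
$\Lambda'$, and $t_{X'}T_{X'}-1$ is invertible over $\F'$. By
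(\ref{eq:iota}), each map $\iota_{D'}$ sends a circle
$e^{\sqrt{-1}\,\theta}w$ in $\M(\A^{X'})$ to a loop $\gamma_{X'}$.
Hence $\iota_{D'}^*\cL'$ has no cohomology on the fibers of
$\M(\A^{X'})\to Y_{X'}$, and the summands belonging to $X'$ in
Proposition \ref{prop:gr} are acyclic.

Only the summands belonging to $X$ remain. Therefore
$$
H_0(\Kb(\A,\cL'))\simeq\bigoplus_DH^r(\M(\A^X),\iota_D^*\cL')
\simeq\bigoplus_DH^{r-1}(Y_X,\mathcal{H}^1_D).
$$
The second isomorphism comes from (\ref{eq:leray}), because local
systems on $Y_X$ have no cohomology in degrees greater than $r-1$.
Since $t_X=1$ in $\F'$, each $\mathcal{H}^1_D$ has rank
$\dim\Ker(T_X-1)$. Now apply (\ref{eq:top}) to $Y_X$, which is the
complement of an arrangement with $\beta(X)>0$ bounded chambers. (For
$r=1$ it is a point, and the inequality is trivial.) We find that
$\dim_{\F'}H_0(\Kb(\A,\cL'))$ is at least the right-hand side of
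(\ref{eq:coker}). This group is the cokernel of a matrix with entries
in $\Lambda'$. Setting all $t_i=1$ and using (\ref{eq:les}), we obtain
(\ref{eq:coker}).

\medskip

(4) Let $R$ be arbitrary, and suppose that (a) fails for a flacet $X$.
Choose a maximal ideal containing $\det(T_X-1)$, with residue field
$\F$. By (\ref{eq:coker}),
$$
(\Coker\Phi)\otimes_R\F=H_0(\Kb(\A,\cL\otimes_R\F))\neq0.
$$
So (c) fails.
\end{proof}

\begin{remark}
Injectivity of $\Phi$ is a strictly weaker condition. For $n\geq2$
points in $\R$ and the trivial local system, the $n-1$ bounded
intervals are independent, but $H^1$ has rank $n$.
\end{remark}

\begin{corollary}
\label{cor:sharp}
Condition {\rm(CDO)} characterizes the complex rank one local systems
for which the bounded chambers form a basis if and only if every dense
edge at infinity is a flacet.
\end{corollary}

\begin{proof}
The equations $\prod_{j\in J(X)}q_j=1$ define pairwise distinct
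irreducible hypersurfaces in $(\C^*)^n$. None of them is contained in
the union of the others. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
If $\dim X=1$, then $\beta(X)=1$. If $\ell=2$, then $X=\R^2$ is a
flacet exactly when the lines have at least three directions, that is,
when $\A$ is not a product. So for such line arrangements Corollary
\ref{cor:sharp} gives back the criterion of \cite{yos}.
\end{remark}

We also obtain a sharper form, for real arrangements, of the vanishing
theorem for Milnor fibers in \cite{lib,cdo}. Let $F$ be the Milnor
fiber of the cone over $\A$, and let $m_X=|I(X)|+1$ be the number of
hyperplanes of the cone containing $X$.

\begin{corollary}
Let $\zeta^{n+1}=1$. If $\zeta^{m_X}\neq1$ for every flacet at infinity
$X$, then $\zeta$ is not a monodromy eigenvalue on $H^k(F,\C)$ for any
$k<\ell$.
\end{corollary}

\begin{proof}
The space $F$ is a cyclic cover of $\M(\A)$ of degree $n+1$. The
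eigenspace is the cohomology of the local system with all $q_i=\zeta$
(or all $q_i=\zeta^{-1}$, depending on conventions). For this system
$T_X=\zeta^{\mp m_X}$.
\end{proof}

\subsection{Integral coefficients}
\label{sec:index}

Over $\Z$, the filtration also measures how far the bounded chambers
are from being a basis.

\begin{theorem}
\label{thm:index}
Let $\cL$ be a local system over $\Z$, and suppose that
$\delta_X=|\det(T_X-1)|$ is non-zero for every flacet at infinity. Then
$\Phi$ is injective, the groups $\Coker\Phi$ and $H^k(\M(\A),\cL)$,
$k<\ell$, are finite, and
$$
|\Coker\Phi|\cdot\prod_{k=1}^{\ell}
|H^{\ell-k}(\M(\A),\cL)|^{(-1)^k}
=\prod_{X\text{ flacet}}\delta_X^{\,b(X)\beta(X)}.
$$
A prime divides $|\Coker\Phi|$ if and only if it divides some
$\delta_X$.
\end{theorem}

\begin{proof}
Let $X$ be dense of dimension $r$. In (\ref{eq:leray}) we have
$\mathcal{H}^0=0$, and the stalks of $\mathcal{H}^1$ are finite of
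order $\delta_{X_1}$. Hence
$$
H_k(K_\bullet(\A^X,\iota_D^*\cL))\simeq H^{r-1-k}(N_X,\mathcal{H}^1).
$$
The space $N_X$ has the homotopy type of a finite complex. So these
groups are finite, and the alternating product of their orders is
$\delta_{X_1}$ raised to the power $(-1)^{r-1}\chi(N_X)$. This equals
$\delta_X^{\beta(X)}$ if $X$ is a flacet, and $1$ otherwise.

By Proposition \ref{prop:gr}, the groups $H_k(\Kb)$ are finite, and the
alternating product of their orders is the right-hand side of the
formula. By (\ref{eq:les}), the free group $\Ker\Phi$ is finite, hence
zero, and the formula follows. The last assertion is Theorem
\ref{thm:main} over the prime fields.
\end{proof}

The same exponents $b(X)\beta(X)$ occur in Varchenko's formula for the
determinant of hypergeometric integrals \cite{var}.

\section{Examples}
\label{sec:ex}

\subsection{The dense edge condition is not necessary}

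\begin{example}
\label{ex:pyramid}
Let $\ell\geq3$, and let $\A$ be defined by
$$
z(z-1)\prod_{i=1}^{\ell-1}x_i(x_i-z)=0.
$$
The linear parts form an indecomposable family, so $\A$ is not a
product. Its only bounded chamber is the pyramid $0<x_i<z<1$. Let $\cL$
be a complex rank one local system. Denote by $p_i$ the product of the
monodromies around $x_i=0$ and $x_i=z$, and by $p$ the product of all
$2\ell$ monodromies.

The flacets at infinity are $\R^\ell$ and the $\ell-1$ coordinate axes
of the $x_i$. By Theorem \ref{thm:main}, the pyramid is a basis if and
only if
\begin{equation}
\label{eq:pyr}
p\neq1,\quad p_1\neq1,\ \dots,\ p_{\ell-1}\neq1.
\end{equation}
This can also be checked directly. The coordinates $x_i/z$ and $z$
identify $\M(\A)$ with $(\C\setminus\{0,1\})^\ell$ and the pyramid with
the open unit cube, and (\ref{eq:pyr}) follows from the K\"unneth
formula.

The edge $X=\{z=0\}$ is dense, since $\A_X$ consists of two points on a
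line. Its monodromy is $T_X=p_1\cdots p_{\ell-1}$. As $\ell\geq3$, the
equation $T_X=1$ is compatible with (\ref{eq:pyr}). For instance, when
$\ell=3$ we may take all six monodromies equal to $\sqrt{-1}$. Then
(CDO) fails, although the bounded chamber is a basis.
\end{example}

\subsection{Arrangements of Selberg type}

\begin{example}
Let $G$ be a graph on $\{1,\dots,\ell\}$. Let $\A_G$ consist of the
hyperplanes $x_i=0$ and $x_i=1$ for all $i$, and $x_i=x_j$ for the
edges $ij$ of $G$. Its bounded chambers correspond to the acyclic
orientations of $G$. Let $\cL$ be the complex rank one local system
with monodromies $u_i$, $v_i$ and $q_{ij}$ around these hyperplanes.

Let $X$ be an edge at infinity, and let $S$ be the set of coordinates
that do not vanish on $X$. Among the equations of $\A_X$, those of the
form $x_i-x_j$ with $i,j\in S$ span a space independent of the other
equations and of $1$. If $X$ is dense, there are no such equations, so
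$X$ is the coordinate subspace $\R^S$. Conversely, $\R^S$ is dense for
every non-empty $S$, because $\A_X$ then contains the walls of a cube.
The components of $\A^X$ correspond to the connected components of the
induced subgraph $G[S]$. Therefore the bounded chambers form a basis if
and only if
$$
\prod_{i\in S}u_iv_i\prod_{\substack{ij\in G\\ \{i,j\}\cap S\neq\emptyset}}
q_{ij}\neq1
\qquad\text{whenever $S\neq\emptyset$ and $G[S]$ is connected.}
$$
For the complete graph, which gives the arrangement of the Selberg
integral, (CDO) is thus necessary and sufficient. For every other graph
it is not necessary. For a path, only $\ell(\ell+1)/2$ of its
$2^\ell-1$ inequalities are needed.
\end{example}

\end{document}
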